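\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\begin{center}
\textbf{\Large Arc-Disjoint Hamiltonian Cycles in de Bruijn Digraphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize
A detachment theorem is proved for arc-colorings of de Bruijn digraphs. Every vertex is split into $k$ vertices, each color stays evenly distributed, and all color classes but one stay connected. Together with two starting colorings, found by amalgamating the orbits of a cyclic group, it shows that the de Bruijn digraph $B(k,n)$ has $k-1$ arc-disjoint Hamiltonian cycles for all $k\ge2$ and $n\ge2$. This number is best possible, and the result settles a 1987 conjecture of Bond and Iv\'anyi. Equivalently, there are $k-1$ pairwise orthogonal de Bruijn sequences of each order $n\ge 2$ over $k$ letters.
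}

\section{Introduction}

All digraphs in this paper are finite and may have loops and parallel arcs. Paths and cycles are directed unless we say otherwise. The letter $\Sigma$ denotes an alphabet of size $k\ge2$. The \textit{de Bruijn digraph} $B(k,n)$ has vertex set $\Sigma^n$, and it has an arc from $aw$ to $wb$ for all $a,b\in\Sigma$ and $w\in\Sigma^{n-1}$. Each \textit{constant} word $x^n$ carries a loop.

To \textit{amalgamate} a digraph is to merge each class of a partition of its vertices into one vertex, keeping the arcs. The original digraph is then a \textit{detachment} of the new one. Hilton \cite{H} used this operation to construct Hamiltonian decompositions: one colors the small amalgamated graph and then detaches it. Bahmanian and Rodger \cite{BR} proved a very general theorem of this kind. Their detachments share out every color evenly, and a local recoloring at each step keeps the color classes connected.

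Our construction for de Bruijn digraphs has a similar outline. The theorem of \cite{BR} cannot be quoted here, since it concerns undirected graphs and we need one particular detachment. Its role is played by Theorem \ref{main}. Informally, that theorem says that a suitable coloring of $B(k,n)$ can be detached to a coloring of $B(k,n+1)$ so that (i) all color classes but one are again Hamiltonian cycles, and (ii) the new coloring is suitable for the next step.

Because of the loops, $B(k,n)$ has at most $k-1$ arc-disjoint Hamiltonian cycles. Bond and Iv\'anyi \cite{BI} conjectured in 1987 that this bound is attained for all $n\ge 2$; see also \cite{Ka}. Rowley and Bose \cite{RB} proved this when $k$ is a power of $2$. For $n=2$, Barth, Bond and Raspaud \cite{BBR} found $\varphi(k)$ such cycles, where $\varphi$ is Euler's function, which gives the conjectured number when $k$ is prime. A theorem of Fleischner and Jackson \cite{FJ} on compatible Euler tours gives $\lfloor k/2\rfloor$ cycles for all $k$ and $n$. Lin, Ward, Jain and Skiena \cite{LWJS} met the problem in the design of DNA sequences; they obtained the same bound and posed the conjecture again. To our knowledge, $\lfloor k/2\rfloor$ is the best earlier bound valid for all $k$ and $n$. Theorem \ref{BIthm} proves the conjecture in full.

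Several of our tools are classical. The amalgamation function in Section \ref{mainsec} is Lempel's homomorphism \cite{Le}, in the Latin square form studied by Alhakim and Akinwande \cite{AA}. Joining cycles by exchanging arcs goes back at least to Kotzig \cite{Ko}. We use Walecki's cycles \cite{Al}, and we insert new points into them along rainbow sets of arcs, as Tillson \cite{T} did.

Section \ref{term} collects definitions and known results, and Section \ref{mainsec} contains the detachment theorem. The colorings of $B(k,2)$ and $B(k,3)$ are built in Section \ref{base}. The conjecture is deduced in Section \ref{final}.

\section{Terminology and more definitions}\label{term}

Permutations are composed from right to left. Two permutations of a set are \textit{disjoint} if they disagree at every point. A \textit{square} on a $k$-set is a family of $k$ pairwise disjoint permutations of that set, called its \textit{rows}. We need three known results. The first is a consequence of K\"onig's edge-coloring theorem.

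\begin{theorem}\label{extend}
Every family of pairwise disjoint permutations of a finite set extends to a square.
\end{theorem}

\begin{theorem}[Ghouila-Houri \cite{GH}]\label{gh}
A strongly connected digraph on $k$ vertices, without loops or parallel arcs, is Hamiltonian if $d^+(v)+d^-(v)\ge k$ for every vertex $v$.
\end{theorem}

\begin{theorem}[see Bertram \cite{Be}]\label{bertram}
Every even permutation of a $k$-set is a product of two $k$-cycles.
\end{theorem}

A \textit{coloring} of $B(k,n)$ gives each arc one of the colors $0,\dots,k-1$ so that every vertex has one entering and one leaving arc of each color. Each color class is therefore a spanning union of vertex-disjoint cycles. Color $0$ is called \textit{spare}. The coloring is \textit{Hamiltonian} if every other color class is a single cycle.

For $w\in\Sigma^{n-1}$, the \textit{block} $w$ consists of the $k^2$ arcs from the \textit{tails} $aw$ to the \textit{heads} $wb$. The blocks partition the arcs. Suppose that the tails and the heads of a block are each labeled by a $k$-set. Coloring the block then amounts to choosing a square, whose row $c$ sends the label of a tail to the label of its successor in color $c$. Different blocks can be colored independently.

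For $c\ne0$, a \textit{$c$-switch} consists of two arcs $(u,v),(u',v')$ of color $c$ together with two spare arcs $(u,v'),(u',v)$. These four arcs lie in one block. \textit{Using} the switch means exchanging the two colors on them. If $(u,v)$ and $(u',v')$ lie on different cycles of color $c$, then the switch \textit{joins} these cycles, and using it merges them. By using the switches of a spanning tree we obtain the following.

\begin{lemma}\label{join}
Let $S$ be a set of arc-disjoint $c$-switches. If the graph formed on the cycles of color $c$ by the joins in $S$ is connected, then using a subset of $S$ makes color $c$ a single cycle.
\end{lemma}

A color $c\neq 0$ is \textit{clean} at $x^n$ if the loop at $x^n$ is spare, and so is the arc from the $c$-predecessor of $x^n$ to its $c$-successor. These two arcs and the two arcs of color $c$ at $x^n$ form a $c$-switch in the block $x^{n-1}$.

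We now describe the squares that will be used. Let $h\ge1$ and $V=\Z_{2h}\cup\{e\}$. Walecki's cycles
$$W_i=(e,\,i,\,i+1,\,i-1,\,i+2,\,i-2,\dots,i+h)\qquad(i\in\Z_{2h})$$
partition the arcs of the complete loopless digraph on $V$, and $W_{i+h}$ is the reverse of $W_i$. For $0\le j<h$, the undirected cycle underlying $W_j$ consists of $\{e,j\}$, $\{e,j+h\}$ and the edges $\{a,b\}$ with $a+b\in\{2j,2j+1\}$. Put $j^*=j$ for even $j$ and $j^*=j+h$ for odd $j$, and let
$$J=\{\{j,j+h\}:0\le j<h\},\qquad M=\{\{j^*,j^*+1\}:0\le j\le h-2\}\cup\{\{(h-1)^*,e\}\}.$$
The matchings $J$ and $M$ are disjoint, and each has exactly one edge in each of the $h$ undirected cycles. The matching $J$ misses $e$, and $M$ misses $h$. Their union is the undirected Hamiltonian path
$$h,\ 0^*,\ 0^*+1,\ 1^*,\ 1^*+1,\ \dots,\ (h-1)^*,\ e.$$
We also write $J$ and $M$ for the products of the transpositions given by their edges.

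For $k=2h+2$ we define three squares on $V\cup\{o\}$, where $o$ is a new point.
\begin{itemize}
\item $E(N)$, for $N\in\{J,M\}$. Insert $o$ into each $W_i$ on its edge in $N$. This gives $2h$ rows that are $k$-cycles. One further row, of color $\ell$, is the transposition $(o\ z)$, where $z$ is the point missed by $N$. The spare row is $N$.
\item $E'$. Insert $o$ into each $W_i$ on the arc $(i,i+1)$. The row of color $\ell$ is $(o\ e)(0\ 1\ \cdots\ 2h-1)$, and the spare row is the identity.
\end{itemize}
For $k=2h+3$ we define two squares on $V\cup\{o,f\}$. Insert $o$ into each $W_i$ on its edge in $M$, and insert $f$ on its edge in $J$. The unused pairs form an undirected Hamiltonian cycle, namely the path $J\cup M$ closed up by $e,f,o,h$. Let $\rho$ be one orientation of this cycle. Besides the $2h$ cycles just obtained, the squares have the following rows.
\begin{itemize}
\item $O$. Colors $\ell$ and $\ell'$ have the rows $\rho$ and $\rho^{-1}$, and the spare row is the identity.
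\item $O'$. Colors $\ell$ and $\ell'$ have the rows $(o\ h)(e\ f)$ and $(o\ f)J$, and the spare row is $M$.
\end{itemize}
In each of these five families every ordered pair is used exactly once, so they are squares. The $2h$ colors that come from the $W_i$ are the \textit{Walecki colors}. Two properties can be read off from the definitions.
\begin{itemize}
\item[(S1)] For each $k\ge4$, one of $E'$ and $O$ is a square containing the identity and at least $k-2$ rows that are $k$-cycles.
\item[(S2)] If the block $x^{n-1}$ is colored by $E(J)$, $E(M)$ or $O'$, and $x^n$ is labeled $o$ both as a tail and as a head, then every non-spare color is clean at $x^n$.
\end{itemize}

\section{Main Theorem}\label{mainsec}

Condition (A1) below concerns the connectivity of the color classes. Condition (A2) provides the switches needed in the next detachment.

\begin{theorem}\label{main}
Let $k\ge4$ and $n\ge2$, and let $\infty$ and $x_0$ be distinct letters. Suppose that $B(k,n)$ has a Hamiltonian coloring such that
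\begin{itemize}
\item[\textup{(H1)}] every non-spare color is clean at $x^n$ for each $x\ne\infty$, and
\item[\textup{(H2)}] some color $c^*$ has a switch containing a spare arc $(u,v)$, where either $u=v=\infty^n$, or else $n=3$, $u=\infty x_0\infty$, $v=x_0\infty x_0$ and $(v,u)$ has color $c^*$.
\end{itemize}
Then $B(k,n+1)$ has a coloring such that
\begin{itemize}
\item[\textup{(A1)}] the coloring is Hamiltonian, and
\item[\textup{(A2)}] every non-spare color is clean at every constant word.
\end{itemize}
\end{theorem}

\begin{remark}\label{iterate}
Condition (A2) implies (H1) and (H2) with $n+1$ in place of $n$. Hence the theorem can be applied repeatedly.
\end{remark}

\begin{proof}
We first detach the given coloring. We then reconnect $c^*$, and finally the remaining colors.

By (S1) there is a square $(\pi_x)_{x\in\Sigma}$ on $\Sigma$ in which $\pi_{x_0}$ is the identity and $\pi_x$ is a $k$-cycle for each $x\in X=\Sigma\setminus\{x_0,\infty\}$. The row $\pi_\infty$ has no fixed point. Define $\psi:\Sigma^{n+1}\to\Sigma^n$ by
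$$\psi(s_0s_1\cdots s_n)=x_1\cdots x_n,\qquad\text{where }\pi_{x_i}(s_{i-1})=s_i\text{ for }1\le i\le n.$$
Each vertex has $k$ preimages, one for each choice of $s_0$. Since the $\pi_x$ form a square, $\psi$ maps the tails and the heads of each block bijectively to the tails and the heads of a block. So $\psi$ amalgamates $B(k,n+1)$ to $B(k,n)$ with every arc taken $k$ times.

Give each arc of $B(k,n+1)$ the color of its image. This is a coloring, and each switch lifts to $k$ switches in $k$ different blocks. A cycle of a color $c\ne0$ is mapped onto a Hamiltonian cycle, so it contains a preimage of every vertex. In particular, color $c$ has at most $k$ cycles.

Fix $x\in X$ and $c\ne0$, and let $v_s$ be the preimage of $x^n$ with first letter $s$. The loop at $x^n$ lifts to the spare arcs $(v_s,v_{\pi_x(s)})$. By (H1), each of them lies in a $c$-switch whose arcs of color $c$ leave $v_s$ and enter $v_{\pi_x(s)}$. This switch joins the cycles through those two vertices. Every cycle of color $c$ contains some $v_s$, and $\pi_x$ is a $k$-cycle. Therefore:
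\begin{itemize}
\item[(B)] the $c$-switches in any $k-1$ of the $k$ blocks above $x^{n-1}$ connect all the cycles of color $c$.
\end{itemize}

Suppose that $c^*$ has exactly $k$ cycles, so that each contains exactly one preimage of every vertex. Let $\bar v$ be a preimage of $v$, with first letter $s$. Let $\bar u=\bar v$ in the first case of (H2), and let $\bar u$ be the $c^*$-successor of $\bar v$ in the second. The spare arc leaving $\bar u$ ends at the preimage of $v$ with first letter $\pi_\infty(s)$ in the first case, and $\pi_\infty\pi_{x_0}(s)=\pi_\infty(s)$ in the second. This preimage is not $\bar v$, so it lies on another cycle of color $c^*$. Thus a lift of the switch in (H2) joins two different cycles, and we use it. It lies above the block $\infty^{n-1}$ or the block $x_0\infty$.

In any event $c^*$ now has at most $k-1$ cycles. Consider the $k-2$ letters $x\in X$ in turn. If $c^*$ is still disconnected, then by (B) some $c^*$-switch above $x^{n-1}$ joins two of its current cycles, and we use one such switch. At the end $c^*$ is a single cycle. No color other than $c^*$ and $0$ has changed, and for each $x\in X$ at most one block above $x^{n-1}$ has been altered.

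Assign the other $k-2$ non-spare colors bijectively to the letters of $X$. By (B) and Lemma \ref{join}, the color assigned to $x$ can be made a single cycle by using switches in the unaltered blocks above $x^{n-1}$. Different colors use different blocks, so (A1) holds.

Since $\pi_{x_0}$ is the identity, the constant words of length $n+1$ are the preimages of $x_0^n$. No block above $x_0^{n-1}$ has been altered, so (A2) follows from (H1).
\end{proof}

\section{Colorings of $B(k,2)$ and $B(k,3)$}\label{base}

In this section $k\ge4$, $m=k-1$, $\Sigma=\Z_m\cup\{\infty\}$ and $n\in\{2,3\}$. Elements of $\Z_m$ are called \textit{finite}. The group $\Z_m$ acts on words by translating their finite letters. Put $s=\sum_{t\in\Z_m}t$, and note that $s=0$ when $m$ is odd.

A block is \textit{inner} if its word is finite. The \textit{position} of the inner block $y$ is $y$, and that of the inner block $xy$ is $y-x$. The \textit{type} of a finite vertex $xy$ is $y-x$, and that of a finite vertex $xyz$ is $z-2y+x$. Any other vertex has type $\infty$. We label the tails and the heads of each inner block by their types. A vertex of finite type $t$ that is a head at position $p$ is a tail at position $p+t$. The tail of type $\infty$ in an inner block is its \textit{entry}, and the head of type $\infty$ is its \textit{exit}.

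The square used on an inner block will depend only on its position, and the point $o$ will always be identified with type $0$. Following the types along a path gives the next observation.
\begin{itemize}
\item[(P)] Suppose that the row of color $c$ is a $k$-cycle at every position, and that deleting type $0$ from it gives the same $m$-cycle at every position. Then the $c$-path from an entry at position $p$ meets each nonzero finite type once and reaches an exit at position $p+s$. These paths cover all finite vertices.
\end{itemize}
We identify the other points of our squares with the other types as follows.

If $k=2h+2$, then $e$ is type $\infty$. For $0\le j<h$, the points $j+h$ and $j$ are the types $2j+1$ and $2j+2$. So $J$ pairs consecutive types, and the point $h$ is type $1$.

If $k=2h+3$, let $\bar\rho$ be the $m$-cycle obtained by deleting $o$ from $\rho$. We identify the points so that
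$$\bar\rho=(\infty,\,1,\,-2,\,3,\,-4,\dots,m-1).$$
The partial sums $0,1,-1,2,-2,\dots,m/2$ of the finite types in this order are all the elements of $\Z_m$. The same is true for the reverse order.

For $n=3$, let $H$ be obtained from $B(k,3)$ as follows. Delete the block $\infty\infty$ and the vertex $\infty^3$, amalgamate each orbit of vertices, and keep one arc from each orbit of arcs. For $n=2$, let $H=B(k,2)$. In both cases the finite vertices of $H$ correspond to the pairs (position, finite type).

\begin{lemma}\label{straight}
Let $k$ be even. Use $E(J)$ at the positions $1,\dots,m-2$, use $E(M)$ at position $-1$, and use either square at position $0$. Then in $H$ the $\ell$-switches at nonzero positions connect all the $\ell$-cycles that consist of finite vertices, and they join one of these cycles to the $\ell$-path from the entry to the exit at position $-1$.
\end{lemma}

\begin{proof}
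Apart from detours through vertices of type $0$, color $\ell$ preserves types. So the cycles in question of type $t\neq0$ correspond to the residues modulo $\gcd(t,m)$. In $E(N)$, each edge of $N$ gives an $\ell$-switch between the two corresponding types, and these switches are arc-disjoint.

Let $\{t,t+1\}$ be a pair of types matched by $J$, and put $g=\gcd(t,m)$ and $g'=\gcd(t+1,m)$. These are coprime proper divisors of the odd number $m$. A switch at position $p$ would join the residue of $p$ modulo $g$ to its residue modulo $g'$. All $m$ positions together would give $K_{g,g'}$ with every edge repeated $m/(gg')$ times, and we must omit the two edges given by $p=0$ and $p=-1$. If $m/(gg')\ge3$, a copy of $K_{g,g'}$ remains. Otherwise $gg'=m$, so $g,g'\ge3$ and $K_{g,g'}$ is $3$-edge-connected. In both cases the cycles of types $t$ and $t+1$ are connected.

Since $J\cup M$ is a Hamiltonian path on $V$, the switches at position $-1$ connect these $h$ families to each other and to type $\infty$.
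\end{proof}

\begin{lemma}\label{two}
For $k\ge4$, the digraph $B(k,2)$ has a Hamiltonian coloring.
\end{lemma}

\begin{proof}
In the block $\infty$, give the label $x$ to the head $\infty x$ and to the tail $(x+s)\infty$, and give the label $\infty$ to $\infty\infty$. A color that satisfies (P) is a single cycle whenever its row in this block is a $k$-cycle. For odd $k$ it therefore suffices to use $O$ on every block.

Let $k$ be even. Color the inner blocks as in Lemma \ref{straight}, with $E(M)$ at position $0$. Use $E'$ on the block $\infty$, with $o$ and $e$ identified with the labels $\infty$ and $0$. The Walecki colors satisfy (P), so they are single cycles. Color $\ell$ has two cycles that contain non-finite vertices. One passes through $\infty0$, and the other passes through every $\infty x$ with $x\in\Z_m\setminus\{0\}$. By Lemma \ref{straight}, the second is connected by switches to all cycles of finite vertices. The first is joined to one of those cycles by the switch at position $0$ given by the edge of $M$ at $e$. Now apply Lemma \ref{join}.
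\end{proof}

\begin{lemma}\label{three}
For $k\ge4$, the digraph $B(k,3)$ has a Hamiltonian coloring satisfying \textup{(H1)} and \textup{(H2)}.
\end{lemma}

\begin{proof}
Outside the block $\infty\infty$ we begin with a translation-invariant coloring. In $H$, each color then consists of cycles and one \textit{main path}, which runs from the orbit of $\infty\infty x$ to the orbit of $x\infty\infty$. Call a color \textit{complete} if its main path contains every vertex of $H$.

\medskip\noindent\textbf{The block $\infty\infty$.}
Define $r(abc)=c-b$ if $b$ and $c$ are finite, $r(abc)=c-a$ if $b=\infty$ and $a,c$ are finite, and $r(abc)=0$ otherwise. The function $r$ is constant on orbits. Along a path from $\infty\infty x$ to $y\infty\infty$ that avoids the block $\infty\infty$, the values of $r$ sum to $y-x$. Let $s'$ be the sum of $r$ over the vertices of $H$.

A complete color thus detaches into $m$ paths that cover $\Sigma^3\setminus\{\infty^3\}$ and run from $\infty\infty x$ to $(x+s')\infty\infty$. The important point is that $s'$ does not depend on the color. In the block $\infty\infty$, give the label $x$ to the head $\infty\infty x$ and to the tail $(x+s')\infty\infty$, and give the label $\infty$ to $\infty^3$. Then:
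\begin{itemize}
\item[(C1)] a complete color whose row in the block $\infty\infty$ is a $k$-cycle is a Hamiltonian cycle.
\end{itemize}

\noindent\textbf{The blocks $x\infty$ and $\infty x$.}
For finite $x,y$ we label these blocks by the following table.
\begin{center}
\begin{tabular}{l|l}
tails of $x\infty$ & $yx\infty\mapsto x-y$,\quad $\infty x\infty\mapsto\infty$\\
heads of $x\infty$ & $x\infty y\mapsto y-x\ \ (y\ne x)$,\quad $x\infty x\mapsto\infty$,\quad $x\infty\infty\mapsto0$\\
tails of $\infty x$ & $y\infty x\mapsto x-y\ \ (y\ne x)$,\quad $x\infty x\mapsto\infty$,\quad $\infty\infty x\mapsto0$\\
heads of $\infty x$ & $\infty xy\mapsto y-x+s$,\quad $\infty x\infty\mapsto\infty$
\end{tabular}
\end{center}
We use one square $(\alpha_c)$ on all blocks $x\infty$ and one square $(\beta_c)$ on all blocks $\infty x$.

In $H$, a head of a block $\infty x$ is either the orbit of $\infty x\infty$, which is itself a tail of a block $x\infty$, or an entry, from which color $c$ leads to an exit. In both cases we call the path to the next tail of a block $x\infty$ a \textit{strand}. Let $\kappa_c$ send the label at the start of a strand of color $c$ to the label at its end. Then $\kappa_c$ is a permutation fixing $\infty$, and it is the identity if $c$ satisfies (P). If we formally identify the two ends of the main path, we see the following.
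\begin{itemize}
\item[(C2)] If $\kappa_c\beta_c\alpha_c$ is a $k$-cycle, then the main path of color $c$ contains all strands and all non-finite vertices of $H$.
\end{itemize}

\noindent\textbf{Case 1: $k$ is even.}
Color the inner blocks as in Lemma \ref{straight}, with $E(J)$ at position $0$. Let $(\alpha_c)$ be any square, let $\tau$ be a $k$-cycle, and put $\beta_c=\tau\alpha_c^{-1}$. Use $E(J)$ on the block $\infty\infty$, with $o$ identified with the label $\infty$. By (P), (C2) and (C1), the Walecki colors are Hamiltonian cycles. By (S2), every non-spare color is clean at every constant word.

It remains to connect $\ell$. Its strands begin and end at the same position, and $s=0$, so $\kappa_\ell$ is the identity. Let $S$ be the set of $\ell$-switches given by the edges of $J$ or $M$ in the inner blocks at nonzero positions. Consider the equivalence relation on $\Sigma^3\setminus\{\infty^3\}$ generated by the arcs of $S$ and the arcs of color $\ell$ outside the block $\infty\infty$. It is translation-invariant. By (C2) and Lemma \ref{straight}, each of its classes meets every orbit.

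The $\ell$-cycle of type $1$ in $H$ passes every position once. It contains exactly one vertex of type $0$, namely the one at position $-1$. The sum of $r$ over this cycle is therefore $s-1=-1$. Hence, going once around it in $B(k,3)$ takes a vertex to its translate by $-1$. So some class contains a whole orbit, and it follows that there is only one class.

The vertex $\infty^3$ lies on an $\ell$-cycle with other vertices, so Lemma \ref{join} makes $\ell$ a Hamiltonian cycle. No block $xx$ with $x\in\Sigma$ is altered in the process, so (H1) and (H2) hold.

\medskip\noindent\textbf{Case 2: $k$ is odd.}
Use $O'$ at position $0$. Use $O$ at all other positions and on the block $\infty\infty$. By (S2), condition (H1) holds. The Walecki colors satisfy (P).

Suppose for a moment that $O$ were used at position $0$ as well. Then $\ell$ and $\ell'$ would satisfy (P). By our choice of types, each of their $m$ strands through inner blocks would pass position $0$ exactly once, if detours through type $0$ are ignored. Changing to $O'$ only re-pairs the initial and final parts of these strands, and moves the vertex of type $0$ at position $0$ into one of them. So the strands of $\ell$, and those of $\ell'$, still cover all finite vertices of $H$. For $\ell$, the $m$-cycle $\bar\rho$ is replaced by the transposition $(e\ f)$. Both are odd permutations, so $\kappa_\ell$ is even.

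By Theorem \ref{bertram} there is a $k$-cycle $\tau$ such that $\kappa_\ell\tau$ is also a $k$-cycle. Put $b=\tau^{-1}(\infty)$ and $\theta=\kappa_{\ell'}\tau$, so that $b\ne\infty$ and $\theta(b)=\infty$.

From the complete loopless digraph on $\Sigma$, delete the arcs $(t,\theta(t))$ for $t\in\Sigma$ and the arc $(b,\theta(\infty))$. All in-degrees and out-degrees are at least $k-3\ge(k-1)/2$, so the digraph is strongly connected. All total degrees are at least $2k-5\ge k$. By Theorem \ref{gh} the digraph has a Hamiltonian cycle $\gamma$. Then $A=\theta^{-1}\gamma$ has no fixed point, $A(b)\ne\infty$, and $A(\infty)\ne b$.

Next we find a permutation $\lambda$ that interchanges $b$ and $\infty$ and is disjoint from both $A$ and the identity. We only need to define it on the other $k-2$ points. If $k\ge7$, we need a perfect matching in a bipartite graph with parts of size $k-2$ and minimum degree at least $k-4\ge(k-2)/2$, and Hall's theorem provides one. If $k=5$, then $A$ maps both $b$ and $\infty$ into the other three points. So it maps exactly one of those three points to another, and one of the two $3$-cycles on them avoids this arc.

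Let $c^*$ be a Walecki color. By Theorem \ref{extend} there is a square $(\alpha_c)$ in which $\alpha_0$ is the identity, $\alpha_{\ell'}=A$ and $\alpha_{c^*}=\lambda$. Put
$$\beta_0=\tau A^{-1},\qquad\beta_{\ell'}=\tau,\qquad\beta_c=\tau\alpha_c^{-1}\quad(c\ne0,\ell').$$
This is the square $(\tau\alpha_c^{-1})$ with two rows interchanged. The product $\kappa_c\beta_c\alpha_c$ equals $\tau$ for a Walecki color, $\kappa_\ell\tau$ for $\ell$, and $\gamma$ for $\ell'$. By (C2) every non-spare color is complete, and by (C1) the coloring is Hamiltonian.

Finally, let $x_0$ be any finite letter. In the block $x_0\infty$, the row $\lambda$ interchanges the labels $b$ and $\infty$, while the spare row fixes both. This gives a $c^*$-switch containing the spare arc $(\infty x_0\infty,\,x_0\infty x_0)$. Since $\beta_{c^*}(\infty)=\tau(b)=\infty$, the arc $(x_0\infty x_0,\,\infty x_0\infty)$ has color $c^*$. So (H2) holds.
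\end{proof}

\section{Hamiltonian Cycles of $B(k,n)$}\label{final}

The case $n=1$ lies outside the conjecture. There $B(k,1)$ is the complete digraph with loops, which has $k-1$ arc-disjoint Hamiltonian cycles if and only if $k\notin\{4,6\}$ (see \cite{T}). For larger $n$ there are no exceptions.

\begin{theorem}\label{BIthm}
For all $k\ge2$ and $n\ge2$, the maximum number of arc-disjoint Hamiltonian cycles in $B(k,n)$ is $k-1$.
\end{theorem}

\begin{proof}
A constant word has only $k-1$ leaving arcs other than its loop, which gives the upper bound.

For the lower bound, recall that $B(k,n)$ is the line digraph of the Eulerian digraph $B(k,n-1)$. It therefore has a Hamiltonian cycle $C$, and this settles $k=2$.

Let $k=3$. Start with a copy of $C$ and modify it in each block in turn. Let $u_1,u_2,u_3$ be the tails of the block, in the order in which they occur on the current cycle, and let $v_1,v_2,v_3$ be their successors. Replace the arcs $(u_i,v_i)$ by $(u_1,v_2)$, $(u_2,v_3)$ and $(u_3,v_1)$. The result is again a Hamiltonian cycle, and it shares no arc with $C$ in this block. After all blocks have been treated, it is arc-disjoint from $C$.

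Let $k\ge4$. Lemmas \ref{two} and \ref{three} give Hamiltonian colorings for $n=2$ and $n=3$. Starting from the second, Theorem \ref{main} and Remark \ref{iterate} give one for every $n\ge4$. Its non-spare color classes are the required cycles.
\end{proof}

\begin{remark}
Hamiltonian cycles of $B(k,n)$ correspond to de Bruijn sequences of order $n$, and also to Euler tours of $B(k,n-1)$. So for $n\ge2$ there are $k-1$ de Bruijn sequences of order $n$ over $k$ letters, no two of which share a word of length $n+1$. These are the orthogonal sequences of \cite{LWJS}. Likewise, $B(k,n-1)$ has $k-1$ Euler tours, no two of which share a pair of consecutive arcs. For $n=2$ this raises the bound $\varphi(k)$ of \cite{BBR} to its best possible value.
\end{remark}

\begin{remark}
Theorem \ref{BIthm} also shows that, for $n\ge2$, the digraph $B(k,n)$ remains Hamiltonian after any $k-2$ arcs are deleted. Deleting the $k-1$ non-loop arcs that leave a constant word shows that this cannot be improved.
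\end{remark}

\end{document}
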